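# Grow-up and unstable blow-up for focusing intercritical Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether global solutions of focusing, mass-supercritical and energy-subcritical Schrödinger equations must be bounded in $H^1$ when no restriction is placed on the mass and energy. For vector-valued equations the answer is no, even if the potential is homogeneous, phase invariant and uniformly as close as we wish to the pure power.

In the whole intercritical range for $N\ge3$, and for $3<p<5$ if $N=2$, we construct such a potential together with a punctured two-torus of Schwartz data, all with the same mass and energy. Almost all of these data give global solutions with unbounded gradient, and the growth along a sequence of times can exceed any prescribed function. A dense set of them blow up in finite time, so finite-time blow-up is unstable. The question for the scalar equation remains open.

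## 1. Introduction

We consider the Schrödinger system
$$
i\partial_tu+\Delta u+\nabla F(u)=0,\qquad u(0)=u_0\in H^1(\mathbb R^N;\mathbb C^m).\tag{1.1}
$$
The gradient is taken with respect to $\langle v,w\rangle=\operatorname{Re}\sum v_k\bar w_k$. The function $F$ is a *potential*, meaning that it is real, smooth away from the origin, and satisfies
$$
F(cv)=|c|^{p+1}F(v),\qquad c\in\mathbb C .
$$
The model is $F_0(v)=|v|^{p+1}/(p+1)$, which for $m=1$ gives the focusing NLS equation
$$
i\partial_tu+\Delta u+|u|^{p-1}u=0.\tag{1.2}
$$

Both equations are invariant under translations, phase rotations, Galilean boosts and the scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$. We work in the intercritical range
$$
0<s_c:=\frac N2-\frac2{p-1}<1 .
$$
The usual local theory [2] gives a unique maximal $H^1$ solution. It conserves
$$
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\int F(u).
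$$
A solution *grows up* if it exists for all $t\ge0$ and $\limsup_{t\to+\infty}\|\nabla u(t)\|_{L^2}=\infty$.

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. It determines the mass-energy threshold for (1.2). Threshold solutions were classified by Duyckaerts and Roudenko [4] for the 3d cubic equation, and by Campos, Farah and Roudenko [1] for all intercritical powers. Besides scattering and finite-time blow-up, one finds only $e^{it}Q$ and two special solutions $Q^\pm$.

The blow-up part of that classification assumes radial symmetry or finite variance. Without these assumptions, grow-up remained as an alternative in the work of Holmer and Roudenko [7] below the threshold, and of Gustafson and Inui [6] at the threshold. Below the threshold it was recently excluded by Yang [16] for the 3d cubic equation, and by Liu and Yang [8] for $N\ge2$ and $s_c\le1/2$.

Above the threshold, grow-up has been excluded in special regimes. Nakanishi and Schlag [11] treated radial 3d cubic solutions slightly above it, and Duyckaerts and Roudenko [5] treated data satisfying conditions on the variance. At arbitrary energy, boundedness in $H^1$ is a hypothesis, as in Tao's attractor theorem [14]. For comparison, global solutions of the subcritical heat equation on bounded domains satisfy a priori bounds [13], whereas grow-up does occur for the mass-critical NLS equation [9].

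Our results show that, in the intercritical range, boundedness fails for systems whose potential is uniformly close to $F_0$. Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\omega=(1,\sqrt2)$.

**Theorem 1.1.** *Let $N\ge2$, $0<s_c<1$, $p<5$ and $0<\eta<1$. There exist $m=m(N)$, a potential $F$ on $\mathbb C^m$ and a smooth map $U:\mathbb T^2\setminus\{0\}\to\mathcal S(\mathbb R^N;\mathbb C^m)$ such that:*

- *$(1-\eta)F_0\le F\le F_0$, and $F=F_0$ in a conic neighborhood of the first coordinate axis;*
- *$u_b(t):=U(b+t\omega)$ solves (1.1) as long as $b+t\omega\ne0$;*
- *$M(U(b))$ and $E(U(b))$ do not depend on $b$, and $|U(b)(x)|\lesssim|x|^{-2/(p-1)}e^{-|x|/2}$;*
- *$\|\nabla U(b)\|_{L^2}^2\approx\operatorname{dist}(b,0)^{s_c-1}$.*

The condition $p<5$ is automatic if $N\ge3$. In particular, the 3d cubic case is included.

**Theorem 1.2.** *The system of Theorem 1.1 has the following properties.*

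- *For almost every $b$, the solution $u_b$ is defined on $\mathbb R$ and grows up.*
- *Given any $\phi:[0,\infty)\to(0,\infty)$, there is a residual set of $b$ for which $u_b$ is defined on $\mathbb R$ and*
$$
\limsup_{t\to+\infty}\frac{\|\nabla u_b(t)\|_{L^2}}{\phi(t)}=\infty .
$$
- *For a dense set of $b$, the solution $u_b$ blows up at a finite time $T>0$, with $\|\nabla u_b(t)\|_{L^2}\approx(T-t)^{-(1-s_c)/2}$ as $t\nearrow T$. Its initial datum is a limit in $\mathcal S$ of data of global solutions with the same mass and energy.*

**Remark 1.3.** The system contains (1.2) as an invariant subsystem, including the solutions $Q^\pm$. Since $F\le F_0$, it also has the same sharp Gagliardo–Nirenberg constant, and hence the same mass-energy threshold.

**Remark 1.4.** These results do not decide whether (1.2) itself admits grow-up. The number $m$ is large, and $F$ is close to $F_0$ in value but not in derivative. They do restrict the possible proofs of boundedness for (1.2). No such proof can use only the local conservation laws, in a way that extends to systems and tolerates a small relative error in the potential energy density. Virial and Morawetz arguments are normally of this kind.

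The general strategy is due to Tao [15], who used it to obtain finite-time blow-up for forced, defocusing, energy-supercritical systems. One first constructs the densities and currents, then realizes them by Nash's embedding theorem, and chooses $F$ last. Lemmas 2.1–2.3 are versions of his reductions.

Three new difficulties arise here.

First, the energy is subcritical, so a concentrating core must have zero energy. The virial identity then makes its variance concave, which seems to prevent it from expanding again. We make the core expand while a much heavier, distant layer falls slowly inward. This layer carries the negative part of the virial.

Second, the potential energy density must be almost exactly $|u|^{p+1}/(p+1)$, so it cannot be prescribed independently of the mass density. We regain this freedom by arranging the mass in thin concentric shells of variable thickness. This is a single corrugation step, in the spirit of convex integration [3]. Shells pull in only $N-1$ directions, which leads to the condition $2s_c<N-1$, or $p<5$. The same condition appears for collapsing rings [10].

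Third, the process must repeat forever without forcing or radiation. We place it at the center of the ground state and attach exact, exponentially decaying tails.

Section 2 contains the preliminaries. The densities are constructed in Section 3 and glued to $Q$ in Section 4. They are realized by a map in Section 5, and the theorems are proved in Section 6.

## 2. Notation and preliminaries

We write
$$
s=s_c,\qquad \sigma=\frac{p-1}2,\qquad \alpha=\frac1\sigma=\frac N2-s,\qquad n=N-1,\qquad P(\rho)=\frac{\rho^{\sigma+1}}{p+1}.
$$
On $\mathbb T^2$ we use local coordinates $(t,\varepsilon)$ given by $b=(b_1,b_2)=(t,\sqrt2\,t+\varepsilon)$. Thus $\partial_t$ is the derivative along $\omega$. We use the same coordinates on $\mathbb R^2$ and put $|b|=(t^2+\varepsilon^2)^{1/2}$.

The indices $k,l$ are spatial and are summed when repeated. The index $\beta$ ranges over $t,\varepsilon,1,\dots,N$. Subscripts never denote derivatives. The class of $v\neq0$ in complex projective space is written $[v]$, and a *cone* is a set invariant under multiplication by $\mathbb C\setminus\{0\}$.

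### 2.1. Compatible maps

To a smooth $\mathbb C^m$-valued map $U(b,x)$ we associate
$$
\rho=|U|^2,\qquad \vartheta_\beta=\langle iU,\partial_\beta U\rangle,\qquad g_{k\beta}=\langle\partial_kU,\partial_\beta U\rangle,
$$
$$
G=-i\partial_tU-\Delta U,\qquad V=\frac{\langle G,U\rangle}{p+1}.
$$
Its momentum density and stress are
$$
j=(\vartheta_k),\qquad S=2(g_{kl})-\tfrac12\nabla^2\rho-(p-1)VI.\tag{2.1}
$$
The quantities $\rho,\vartheta,g,V,S$ are sums over the components of $U$.

We call $U$ *compatible* if $\langle G,iU\rangle=0$ and $\langle G,\partial_\beta U\rangle=\partial_\beta V$ for all $\beta$. This holds whenever $G=\nabla F(U)$ for some potential $F$.

**Lemma 2.1.** *Every smooth map satisfies*
$$
(p+1)V=\vartheta_t+g_{kk}-\tfrac12\Delta\rho.\tag{2.2}
$$
*It is compatible if and only if*
$$
\partial_t\rho+2\operatorname{div}j=0,\qquad \partial_tj+\operatorname{div}S=0,\tag{2.3}
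$$
$$
\partial_t\vartheta_\beta+2\partial_kg_{k\beta}=\partial_\beta\big((p-1)V+\tfrac12\Delta\rho\big),\qquad\beta=t,\varepsilon.\tag{2.4}
$$

*Proof.* The Leibniz rule gives (2.2), as well as $-2\langle G,iU\rangle=\partial_t\rho+2\operatorname{div}j$. It also gives
$$
2\langle i\partial_tU,\partial_\beta U\rangle=\partial_t\vartheta_\beta-\partial_\beta\vartheta_t,\qquad
\langle\Delta U,\partial_\beta U\rangle=\partial_kg_{k\beta}-\tfrac12\partial_\beta g_{kk}.
$$
Combining these with (2.2),
$$
2\big(\partial_\beta V-\langle G,\partial_\beta U\rangle\big)=\partial_t\vartheta_\beta+2\partial_kg_{k\beta}-\partial_\beta\big((p-1)V+\tfrac12\Delta\rho\big).\tag{2.5}
$$
For spatial $\beta$, the right side is the corresponding component of $\partial_tj+\operatorname{div}S$. ∎

**Lemma 2.2.** *Suppose that $U$ is compatible and nonzero near a point $q$, and that $[U]$ is an immersion at $q$. Then there is a potential $F$, defined on an open cone around $U(q)$, such that $F(U)=V$ and $\nabla F(U)=G$ near $q$.*

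*Proof.* We have
$$
\langle G,U\rangle=(p+1)V,\qquad\langle G,iU\rangle=0,\qquad\langle G,dU\rangle=dV.
$$
These identities, and the desired conclusion, are unchanged if we replace $(U,G,V)$ by $(cU,|c|^{p-1}cG,|c|^{p+1}V)$, where $c$ is a nonvanishing complex function. So we may assume that one coordinate of $U$ is identically $1$.

Then $U$ locally parametrizes a submanifold of an affine complex hyperplane. By the third identity, $V$ extends to a function on this hyperplane whose differential, at points of the submanifold, is the restriction of $\langle G,\cdot\rangle$. Extend this function by homogeneity. By the first two identities, its derivatives in the remaining directions $U$ and $iU$ are also correct. ∎

### 2.2. A consequence of Nash's theorem

For $\lambda>1$, let $T_\lambda(b,x)=(\lambda^2b,\lambda x)$. The quotient of $\mathbb R^{2+N}\setminus\{0\}$ by $T_\lambda$ is a closed manifold, which we denote by $\mathcal M_\lambda$.

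**Lemma 2.3.** *Let $\mathcal M$ be either $\mathcal M_\lambda$ or $\mathbb T^2\times(\mathbb R/L\mathbb Z)^N$. Let $A$ be a smooth one-form on $\mathcal M$ that vanishes in the $x$-directions. Let $B$ be a smooth symmetric two-tensor that is positive definite in those directions. Then there is a smooth map $\mathbf n:\mathcal M\to\mathbb C^{m'}$, with $m'=m'(N)$, such that $[\mathbf n]$ is an embedding and*
$$
|\mathbf n|=1,\qquad\langle i\mathbf n,d\mathbf n\rangle=A,\qquad\langle\partial_k\mathbf n,\partial_\beta\mathbf n\rangle=B_{k\beta}.\tag{2.6}
$$

*Proof.* Cover $\mathcal M$ by at most four open sets on which $t$ and $\varepsilon$ have single-valued branches. Choose subordinate cutoffs $\chi_\iota$ with $\sum\chi_\iota^2=1$. For $\delta>0$ and large $\Lambda$, let $\mathbf n_1$ have the components
$$
\tfrac12\chi_\iota\sqrt{1\pm\frac{2A_t}{\delta^2\Lambda}}\;e^{\pm i\Lambda t},\qquad
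\tfrac12\chi_\iota\sqrt{1\pm\frac{2A_\varepsilon}{\delta^2\Lambda}}\;e^{\pm i\Lambda\varepsilon}.
$$
Then $|\mathbf n_1|=1$ and $\langle i\mathbf n_1,d\mathbf n_1\rangle=\delta^{-2}A$. If $\delta^2\Lambda$ is large, the $x$-derivatives of $\mathbf n_1$ are bounded independently of $\delta$.

Fix an embedding $\mathbf n_2$ of $\mathcal M$ into an open hemisphere of a real unit sphere. For small $\delta$, the tensor
$$
B-\delta^2\langle d\mathbf n_1,d\mathbf n_1\rangle-\delta^2\langle d\mathbf n_2,d\mathbf n_2\rangle
$$
is positive definite in the $x$-directions. Adding a large multiple of $\sum\chi_\iota^2(dt^2+d\varepsilon^2)$ turns it into a Riemannian metric $B'$, without changing its $(k,\beta)$ entries.

By Nash's theorem [12], every closed smooth Riemannian manifold embeds smoothly and isometrically in some $\mathbb R^d$, with $d$ depending only on its dimension. Let $y$ be such an embedding for $(1-2\delta^2)^{-1}B'$. The real unit vector
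$$
\mathbf n_3=d^{-1/2}\big(\cos\sqrt d\,y_i,\ \sin\sqrt d\,y_i\big)_{i\le d}
$$
induces the same metric as $y$. Hence $\mathbf n=(\delta\mathbf n_1,\delta\mathbf n_2,\sqrt{1-2\delta^2}\,\mathbf n_3)$ satisfies (2.6). The map $[\mathbf n]$ is an embedding because $[\mathbf n_2]$ is one. ∎

### 2.3. Fields

A *field* is a smooth $O(N)$-equivariant quadruple $(\rho,j,S,V)$ of functions of $(b,x)$. Here $\rho\ge0$ and $V$ are scalars, $j$ is a vector and $S$ is a symmetric matrix. A field is *stationary* on a set if there it is independent of $b$ and has $j=0$.

Given a field, we define $g_{kl}$ by (2.1). Where $\rho>0$ we put $H=(g_{kl})-\nabla\sqrt\rho\otimes\nabla\sqrt\rho-j\otimes j/\rho$. Equivalently,
$$
2H=S+(p-1)VI-\frac{2j\otimes j}\rho+\frac12\rho\nabla^2\log\rho.\tag{2.7}
$$
By the Cauchy–Schwarz inequality, $H$ is superadditive under addition of fields. We also put
$$
\mathcal E(b)=\int\big(\operatorname{tr}S+2(p-1)sV\big)\,dx.
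$$
This is four times the energy, because
$$
2(g_{kk}-2V)=\operatorname{tr}S+2(p-1)sV+\tfrac12\Delta\rho.\tag{2.8}
$$

Let $r=|x|$, $\hat x=x/r$ and $\Pi=I-\hat x\otimes\hat x$. For radial $h$ one has $\operatorname{div}(h\Pi)=-nh\hat x/r$. It follows that the equivariant, symmetric, divergence-free matrices are exactly
$$
D[h]:=hI+\frac{r\partial_rh}n\,\Pi,\tag{2.9}
$$
where $h$ is the radial eigenvalue.

**Definition 2.4.** A field defined for $(b,x)\neq(0,0)$ has a *self-similar singularity* if the following hold for some $\lambda>1$ and $C>0$.

1. Near $(0,0)$ it agrees with a field on $\mathbb R^{2+N}\setminus\{0\}$ satisfying
$$
(\rho,j,S,V)\circ T_\lambda=\lambda^{-2\alpha}(\rho,\lambda^{-1}j,\lambda^{-2}S,\lambda^{-2}V).
$$
2. For small $|b|$ it is stationary in the region $|x|\ge C|b|^{1/2}$.

## 3. Construction of a bouncing field

**Proposition 3.1.** *For every $\eta>0$ there is a field on $\mathbb R^{2+N}\setminus\{0\}$, with a self-similar singularity, such that:*

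1. *(2.3) holds and $\mathcal E$ is constant;*
2. *$\rho>0$, $H>0$ and $|V/P(\rho)-1|\le\eta$;*
3. *the field is stationary on $\{|b|\ge1\}$ and on $\{|x|\ge1\}$;*
4. *for $r\ge1$ one has $\rho=c_1r^{-3N}$, $S=D[-c_2r^{-3N-2}]$ and $V=P(\rho)$, with constants $c_1,c_2>0$.*

### 3.1. Lagrangian formulation

We label spheres by $\xi>0$ and let $r(b,\xi)$ be their radii, with $\partial_\xi r>0$. A dot denotes $\partial_t$ at fixed $\xi$. Given two more functions $v$ and $h$, we define a field at $|x|=r(b,\xi)$ by
$$
\rho=\frac{\xi^{2s-1}}{r^n\partial_\xi r},\quad j=\frac12\rho\dot r\hat x,\quad
S=\frac{2j\otimes j}\rho+\frac{\rho r\ddot r}{2n}\Pi+D[h],\quad V=\frac{\rho v}{2(p-1)}.\tag{3.1}
$$

The mass $\xi^{2s-1}d\xi$ is transported with velocity $2j/\rho$. This gives the first equation in (2.3), together with
$$
\partial_tj+\operatorname{div}(2j\otimes j/\rho)=\tfrac12\rho\ddot r\hat x.
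$$
The term of $S$ containing $\ddot r$ has the opposite divergence, so the second equation in (2.3) also holds.

If $h$ has compact support in $x$, then $\int\operatorname{tr}D[h]=0$. In that case $\mathcal E$ is a fixed positive multiple of
$$
\int_0^\infty(\dot r^2+r\ddot r+2sv)\,\xi^{2s-1}d\xi.\tag{3.2}
$$

Let $H^0$ be defined by (2.7) with the last term omitted. Then
$$
2H^0=\frac{\rho v}2I+\frac{\rho r\ddot r}{2n}\Pi+D[h].\tag{3.3}
$$
We first arrange that $H^0>0$. The omitted term will be made small by a dilation in $x$.

### 3.2. The averaged motion

Put $\theta=2s/n$. The assumption $p<5$ says exactly that $\theta<1$. We write $a_\pm=\max(\pm a,0)$.

**Lemma 3.2.** *There is a smooth function $f>0$ on $(0,\infty)$, equal to $1$ near $0$ and to $cy^{\alpha/N}$ for large $y$, such that $f-2yf'>0$ and*
$$
\int_0^\infty\big(ff'+\theta(ff')_-\big)\frac{dy}{y^{s+1}}<0,\qquad
\int_0^\infty\big(f'^2+ff''+\theta(ff'')_-\big)\frac{dy}{y^s}<0.\tag{3.4}
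$$

*Proof.* Choose $f_0>0$ equal to $1$ on $(0,1]$, with $yf_0'/f_0$ lying in $[0,\alpha/N]$ and equal to $\alpha/N$ for large $y$. Since $\alpha/N<1/2$, we have $f_0-2yf_0'>0$, and both integrals converge for $f_0$.

Let $\psi_0$ be smooth, convex, zero near $0$, and affine with positive slope for large $y$. Since $s>0$ and $\theta<1$, the numbers
$$
I_1=\int_0^\infty\big(\psi'-\theta(\psi')_+\big)\frac{dy}{y^{s+1}},\qquad
I_2=\int_0^\infty\big(\psi''-\theta(\psi'')_+\big)\frac{dy}{y^s}
$$
are finite and positive for $\psi=\psi_0$. Cutting off $\psi_0$ at a large scale $L$ changes them by $O(L^{-s})$. So they are positive for some $\psi\in C_c^\infty(0,\infty)$.

Set $f(y)=f_0(y)-X^{-1}\psi(Xy)$. For large $X$ the perturbation is supported in $(0,1)$, and both $f$ and $f-2yf'$ are positive. The two integrals in (3.4) equal $-X^sI_1+O(1)$ and $-X^sI_2+O(1)$. Both are negative for large $X$. ∎

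Choose $\mu(b)>0$ smooth on $\mathbb R^2\setminus\{0\}$, equal to $|b|$ for $|b|\le1$ and constant for $|b|\ge2$. Set
$$
y=\mu/\xi^2,\qquad \bar r=\xi f(y),
$$
and let $\bar\rho$ be the associated density. We have $\partial_\xi\bar r=f-2yf'>0$ and
$$
\bar\rho^{\,\sigma}=\mu^{-1}\pi(y),\qquad\pi(y):=y\big(f^n(f-2yf')\big)^{-\sigma}.
$$
The function $\pi$ equals $y$ near $0$ and is a positive constant for large $y$. Since $0<s<1$, it is integrable against $y^{-s-1}dy$.

The shells will be described by the $2\pi$-periodic profile
$$
J(\tau,a)=e^{a\cos\tau}\Big/\frac1{2\pi}\int_0^{2\pi}e^{a\cos\tau'}d\tau',
$$
which has mean $1$ in $\tau$. Let $\Gamma(a)$ be the mean of $J^{-\sigma}$. It is the mean of $\cosh(\sigma a\cos\tau)$ multiplied by the $\sigma$-th power of the mean of $\cosh(a\cos\tau)$. Hence $\Gamma(0)=1$, $\Gamma'>0$ on $(0,\infty)$, and $\Gamma(a)\to\infty$ as $a\to\infty$.

**Lemma 3.3.** *There exist $\kappa>0$ and a smooth function $a(b,\xi)\ge0$ such that $\bar v=\kappa\bar\rho^{\,\sigma}\Gamma(a)$ satisfies*
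$$
n\bar v+\bar r\ddot{\bar r}>0,\tag{3.5}
$$
*and the integral (3.2) for $(\bar r,\bar v)$ is independent of $b$. Moreover:*

- *for $|b|\le\frac12$, one has $a=a_1(t^2/|b|^2,y)+a_2(\xi)$, where $a_1\in C_c^\infty([0,1]\times(0,\infty))$ and $a_2\in C_c^\infty(0,\infty)$;*
- *for $|b|\ge\frac12$, the support of $a(b,\cdot)$ lies in a fixed compact subset of $(0,\infty)$;*
- *for $|b|\ge2$, the function $a$ is independent of $b$.*

*Proof.* *Step 1. A core of zero energy.* Let $|b|\le1$ and $q=t^2/|b|^2$. Then $\dot\mu^2=q$ and $\mu\ddot\mu=1-q$. Therefore
$$
\mu\,\dot{\bar r}^2=qyf'^2,\qquad\mu\,\bar r\ddot{\bar r}=\Phi(q,y):=(1-q)ff'+qyff''.
$$
In the variable $y$, the measure $\xi^{2s-1}d\xi$ becomes $\frac12\mu^sy^{-s-1}dy$.

Define a continuous function $a_*\ge0$ by
$$
\kappa\pi\Gamma(a_*)=\max(\kappa\pi,-\Phi/n).
$$
Then
$$
2s\kappa\pi\Gamma(a_*)\le2s\kappa\pi+\theta(1-q)(ff')_-+\theta qy(ff'')_-.
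$$
By (3.4), we can fix $\kappa$ so small that, with $a=a_*$, the integral (3.2) is negative for every $q\in[0,1]$.

The function $\Phi$ vanishes for small $y$ and tends to zero as $y\to\infty$. Hence the set $\{n\kappa\pi+\Phi\le0\}$ is compact, and it contains the support of $a_*$. Replace $a_*$ by a uniformly close smooth majorant which is strictly larger on this set and is supported in a fixed compact neighborhood of it. Then (3.5) holds, and (3.2) is still negative.

Now add $c(q)\zeta(y)$, where $\zeta\ge0$ is a bump function with support disjoint from that of the majorant. There is a unique $c(q)>0$ for which (3.2) vanishes, and it is smooth by the implicit function theorem. This defines $a_1$.

*Step 2. Extension to all $b$.* For $|b|\ge\frac12$, inequality (3.5) holds with $a=0$ outside a fixed compact interval of $\xi$. Indeed, $\ddot{\bar r}=0$ for large $\xi$, while $\bar r\ddot{\bar r}\to0$ and $\bar\rho\approx1$ as $\xi\to0$. Thus (3.5) holds for all $|b|\ge\frac12$ with a single function $a_3\in C_c^\infty(0,\infty)$.

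Pass from $a_1$ to $a_3$ by a convex combination on $\frac12\le|b|\le1$. This preserves (3.5), since $\Gamma$ is increasing. The integral (3.2) is now a smooth function of $b$, zero for $|b|\le\frac12$ and constant for $|b|\ge2$.

Finally, add $\tilde c(b)\tilde\zeta(\xi)$, where $\tilde\zeta\geq 0$ is a bump function supported beyond all the previous supports, in the region where $\bar r=\xi$. Choose $\tilde c(b)>0$ so that (3.2) equals a fixed constant larger than its previous maximum. The function $\tilde c$ is smooth, and it is constant on each of the sets $\{|b|\le\frac12\}$ and $\{|b|\ge2\}$. ∎

### 3.3. Thin shells

*Proof of Proposition 3.1.* *Step 1. Corrugation.* The functions
$$
\Xi(\tau,a)=\int_0^\tau\big(J(\tau',a)-1\big)d\tau',\qquad
Y(\tau,a)=\int_0^\tau\big(\Gamma(a)-J(\tau',a)^{-\sigma}\big)d\tau'
$$
are periodic in $\tau$ and vanish when $a=0$. For large $K$, define
$$
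r=\bar r+\frac{\xi\partial_\xi\bar r}K\,\Xi(K\log\xi,a),\qquad
W=\frac{\kappa\xi^{2s}\bar\rho^{\,\sigma}}K\,Y(K\log\xi,a),\qquad h=\frac{nW}{2r^N},
$$
$$
v=\bar v-\xi^{1-2s}\partial_\xi W+\frac1{2s}\big(\dot{\bar r}^2+\bar r\ddot{\bar r}-\dot r^2-r\ddot r\big).\tag{3.6}
$$
For each $b\neq0$, the function $W$ has compact support in $\xi\in(0,\infty)$. Hence (3.2) has exactly the same value for $(r,v)$ as for $(\bar r,\bar v)$.

Outside the support of $a$ nothing has changed. There $v=\kappa\rho^\sigma$, and $H^0>0$ by (3.3) and (3.5).

On the support of $a$, homogeneity and compactness give
$$
\bar r\approx\xi,\qquad\partial_\xi\bar r\approx1,\qquad n\bar v+\bar r\ddot{\bar r}\gtrsim\xi^{-2}.
$$
They also show that $a$ and $\bar r/\xi$ remain bounded under repeated application of $\xi^2\partial_t$ and $\xi\partial_\xi$. The fast phase $K\log\xi$ does not depend on $t$, so
$$
\partial_t^i(r-\bar r)=O(K^{-1}\xi^{1-2i})\quad(i=0,1,2),\qquad\partial_\xi r=J\,\partial_\xi\bar r+O(K^{-1}).
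$$
For large $K$ we therefore have $\partial_\xi r>0$ and $\rho=\bar\rho J^{-1}(1+O(K^{-1}))$. Similarly,
$$
\xi^{1-2s}\partial_\xi W=\bar v-\kappa\bar\rho^{\,\sigma}J^{-\sigma}+O(K^{-1}\xi^{-2}).
$$
It follows from (3.6) and the definition of $h$ that
$$
v=\kappa\rho^\sigma\big(1+O(K^{-1})\big),\qquad h=O(K^{-1}\rho\xi^{-2}).\tag{3.7}
$$

The radial eigenvalue of $2H^0$ is $\frac12\rho v+h$, which is positive by (3.7). To compute the tangential eigenvalue, note that $r^{-n}\partial_r=\rho\,\xi^{1-2s}\partial_\xi$. Thus
$$
h+\frac{r\partial_rh}n=\frac\rho2\,\xi^{1-2s}\partial_\xi W-\frac hn.
$$
By (3.3) and (3.6), the tangential eigenvalue of $2H^0$ equals
$$
\frac\rho{2n}\Big(n\big(v+\xi^{1-2s}\partial_\xi W\big)+r\ddot r\Big)-\frac hn
=\frac\rho{2n}\Big(n\bar v+\bar r\ddot{\bar r}+O(K^{-1}\xi^{-2})\Big).
$$
We fix $K$ so large that $H^0>0$ and $|V/(\kappa'\rho^{\sigma+1})-1|\le\eta$, where $\kappa'=\kappa/(2p-2)$.

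*Step 2. Regularity.* For $b\ne0$ and small $\xi$, we have $r=c(b)\xi^{2s/N}$. Hence, near $x=0$, the functions $\rho$ and $V$ are constant in $x$, $j$ is linear and $S$ is quadratic. In particular, the field is smooth there.

For small $|b|$ the field is stationary in $|x|\ge C|b|^{1/2}$. So it is also smooth at $b=0$, $x\neq0$. It has a self-similar singularity with $\lambda=e^{2\pi/K}$, and it is stationary for $|b|\ge2$.

Beyond some radius $r_0$, the field equals $(r^{-2\alpha},0,0,\kappa'\rho^{\sigma+1})$ for all $b$.

*Step 3. The tail.* Modify $\rho$ for $r\geq r_0$, keeping it positive and independent of $b$, so that $\rho=r^{-3N}$ for $r\ge2r_0$. In the region $r\geq r_0$ take
$$
V=\kappa'\rho^{\sigma+1},\qquad S=\hbar D[h_0].
$$
Here $\hbar>0$ is a small parameter, $h_0$ vanishes near $r_0$, and $h_0=-\frac{3N}4r^{-3N-2}$ for $r\ge2r_0$. This change is stationary, so (2.3) still holds and $\mathcal E$ is still constant.

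For $r\ge2r_0$, the radial and tangential eigenvalues of $D[h_0]+\frac12\rho\nabla^2\log\rho$ are
$$
\frac{3N}4r^{-3N-2}\qquad\text{and}\qquad\frac{15N}{4n}r^{-3N-2}.
$$
Hence, for $r\geq 2r_0$ and every $\hbar>0$,
$$
2H^0+\tfrac\hbar2\rho\nabla^2\log\rho>0.\tag{3.8}
$$
For small $\hbar$, inequality (3.8) also holds for $r\le2r_0$. This follows from Step 1, compactness and self-similarity.

*Step 4. Rescaling.* Let $L=\hbar^{-1/4}$ and $c^\sigma=(p+1)\kappa'L^2$. Replace the field by
$$
(c\rho,\ cLj,\ cL^2S,\ cL^2V)(b,x/L).
$$
This preserves property 1. It turns (3.8) into $H>0$, and it gives $|V/P(\rho)-1|\le\eta$.

Properties 1 and 2 are invariant under the parabolic rescaling
$$
(\rho,j,S,V)\mapsto\ell^{-2\alpha}(\rho,\ell^{-1}j,\ell^{-2}S,\ell^{-2}V)(b/\ell^2,x/\ell).\tag{3.9}
$$
Taking $\ell$ small gives properties 3 and 4. ∎

## 4. Gluing to the ground state

The solution will consist of two parts. One, denoted $z$, is compactly supported in $x$ and carries the field of Section 3. The other carries the tails and records the point $(b,x)$. It has the form
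$$
w=(w_0,w_1,w_2,w_3)=\big(e^{ib_1}\varphi_0,\ e^{2ib_1}\varphi_1,\ e^{ib_2}\varphi_2,\ e^{ib_2}x\varphi_3\big)\in\mathbb C^{3+N},\tag{4.1}
$$
where the functions $\varphi_i(x)$ are smooth, positive and radial.

For any such $w$, the associated field $(|w|^2,0,S^w,V^w)$ is stationary, and every term of (2.4) vanishes. Let $\mathcal X=(\mathbb T^2\times\mathbb R^N)\setminus\{(0,0)\}$.

**Proposition 4.1.** *For every small $\eta>0$ there exist $R\ge4$, a map $w$ as in (4.1), and a field on $\mathcal X$ with a self-similar singularity, such that:*

1. *$[w]$ is an injective immersion of $\mathbb T^2\times\mathbb R^N$, and $[w]\to[1:0:\dots:0]$ as $|x|\to\infty$.*
2. *Near $x=0$, the map $w$ solves the free Schrödinger equation. For $|x|\ge R$, one has $\varphi_0=Q$, and $w_1,w_2,w_3$ are free solutions which, with all their derivatives, decay faster than $Q$.*
3. *The field is stationary for $|x|\ge1$, $\mathcal E$ is constant, and*
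$$
\partial_t\rho+2\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}(S+S^w)=0.
$$
4. *One has $\rho>0$ and $H>0$ for $|x|<R$. For $|x|\ge R-\frac12$,*
$$
\rho=\chi^2,\qquad(g_{kl})=\nabla\chi\otimes\nabla\chi+\chi^2I,\qquad(p+1)V=N\chi^2-\chi\Delta\chi,\tag{4.2}
$$
*where $\chi(x)\ge0$ is smooth and vanishes for $|x|\ge R$.*
5. *$\big|(V+V^w)/P(\rho+|w|^2)-1\big|\le2\eta$ on $\mathcal X$.*

*Proof.* *Step 1. The linear components.* Let $\mathcal I_\nu$ and $\mathcal K_\nu$ be positive radial solutions of $\Delta\varphi=\nu\varphi$, regular at the origin and decaying at infinity, respectively. Prescribe
$$
(\varphi_1,\varphi_2,x\varphi_3)=
\begin{cases}(\mathcal I_2,\ \mathcal I_{\sqrt2},\ \nabla\mathcal I_{\sqrt2})&\text{near }0,\\
(\mathcal K_2,\ \mathcal K_{\sqrt2},\ -\nabla\mathcal K_{\sqrt2})&\text{for }r\ge R-1.\end{cases}
$$
Then $w_1,w_2,w_3$ are free solutions in both regions.

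The ratio $r\varphi_3/\varphi_1$ vanishes at $0$ and has positive derivative there. At infinity, its logarithmic derivative tends to $2^{1/2}-2^{1/4}>0$. So, for large $R$, we can interpolate between the two regions in such a way that $x\mapsto x\varphi_3/\varphi_1$ is a diffeomorphism of $\mathbb R^N$.

For any $\varphi_0>0$, the arguments of $w_1/w_0$ and $w_2/w_0$ determine $b$, and then $w_3/w_1$ determines $x$. Both are recovered smoothly, so $[w]$ is an injective immersion. The three components decay at exponential rates greater than $1$, whereas $Q\approx r^{-n/2}e^{-r}$ at infinity.

We now multiply $\varphi_1,\varphi_2,\varphi_3$ by a small parameter $\delta>0$.

*Step 2. A stationary background.* Let $\chi=\delta\chi_1$, where $\chi_1\geq0$ is smooth, radial, and positive exactly on $|x|<R$. Let $(\chi^2,0,S^\chi,V^\chi)$ be the field defined by (4.2) on all of $\mathbb R^N$.

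Put $\gamma=\varphi_0-\Delta\varphi_0$. By (2.5), the stress of $w_0$ has divergence $\frac2{p+1}(\varphi_0\gamma'-p\varphi_0'\gamma)\hat x$. We therefore solve the radial ODE system
$$
\Delta\varphi_0=\varphi_0-\gamma,\qquad\varphi_0\gamma'-p\varphi_0'\gamma=-\frac{p+1}2\,\hat x\cdot\operatorname{div}S^\chi,
$$
with $(\varphi_0,\gamma)=(Q,Q^p)$ for $r\ge R$. For small $\delta$, the solution exists down to $r=R-2$ and satisfies $\varphi_0=Q+O(\delta^2)$ in every $C^k$ norm. Cut off $\varphi_0-Q$ on $[R-2,R-1]$, and set $\varphi_0=Q$ for smaller $r$.

Let $S^Q$ be the stress of $e^{ib_1}Q$, which is divergence free. The matrix $S^w+S^\chi-S^Q$ is $O(\delta^2)$ in $C^1(|x|\le R)$ and is divergence free for $r\ge R-1$. Let $h_1$ be its radial eigenvalue, cut off near the origin. By (2.9),
$$
\Sigma=D[h_1]-(S^w+S^\chi-S^Q)
$$
is $O(\delta^2)$ and is supported in $r\le R-1$.

Take a radial cutoff $\zeta_1\geq0$ equal to $1$ for $r\le R-1$ and supported in $r<R-\frac12$. Define the background field
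$$
(\rho^*,0,S^*,V^*)=(\chi^2,\ 0,\ S^\chi+\Sigma,\ V^\chi+\delta\zeta_1).
$$
It satisfies $\operatorname{div}(S^*+S^w)=0$. For small $\delta$ we also have
$$
2H^*=2\chi^2I+\Sigma+(p-1)\delta\zeta_1I>0\qquad\text{for }r<R,
$$
$$
\big|V^*+V^w-P(\rho^*+|w|^2)\big|\le\eta P(\rho^*+|w|^2)\qquad\text{on }\mathbb R^N.\tag{4.3}
$$
For $r\ge R$, inequality (4.3) holds because $V^w=P(Q^2)$ and $|w|^2=Q^2(1+O(\delta^2))$. We now fix $\delta$.

*Step 3. Insertion of the singular field.* Let $(\rho^\ell,j^\ell,S^\ell,V^\ell)$ be the field of Proposition 3.1, rescaled by (3.9) with $\ell$ small. It is stationary for $|b|\ge\ell^2$, so it defines a field on $\mathcal X$. For $r\ge\ell$ we write $S^\ell=D[h^\ell]$.

Let $0\le\zeta\le1$ be a radial cutoff equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $\zeta_\ell=\zeta(\cdot/\ell)$.

First replace $\varphi_0$ by $\zeta_\ell\mathcal I_1+(1-\zeta_\ell)\varphi_0$. Then $w$ is a free solution for $r\le\ell$, and properties 1 and 2 hold. From now on, $w$ denotes this modified map.

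Next let $h_2$ be the radial eigenvalue of $S^w+(1-\zeta_\ell)S^*$, and set
$$
\tilde\rho=(1-\zeta_\ell)\rho^*,\qquad\tilde S=D[h_2]-S^w,\qquad\tilde V=(1-\zeta_\ell)V^*.
$$
By (2.9), these vanish for $r\le\ell$ and agree with the background for $r\ge2\ell$.

Let $\hat S$ equal $S^\ell$ for $r\le1$ and $D[\zeta h^\ell]$ for $r\ge\ell$. The final field is
$$
\rho=\tilde\rho+\zeta\rho^\ell,\qquad j=j^\ell,\qquad S=\tilde S+\hat S,
$$
$$
V=\tilde V+\zeta_\ell V^\ell+(1-\zeta_\ell)\big[P(\rho+|w|^2)-P(\tilde\rho+|w|^2)\big].\tag{4.4}
$$
It agrees with the singular field for $r\le\ell$, and differs from it everywhere only by stationary terms. Moreover, $\tilde S+S^w$ and $\hat S-S^\ell$ are divergence free. Hence the field has a self-similar singularity and satisfies property 3.

We check that $H>0$ for small $\ell$, region by region.

- For $r\le\ell$, this follows from Proposition 3.1.
- For $\ell\le r\le2\ell$, the functions $\tilde\rho$ and $|w|^2$ have $k$-th derivatives $O(\ell^{-k})$, while $\tilde S,\tilde V,V^w$ are $O(\ell^{-2})$. After undoing (3.9), the field is an $O(\ell^{2\alpha})$ perturbation of a fixed field with $H>0$.
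- For $2\ell\le r\le1$, the bracket in (4.4) is at least $P(\rho^\ell)=V^\ell$. By superadditivity, $H\ge H^*+H^\ell>0$.
- For $1\le r\le2$, the field converges smoothly to the background as $\ell\to0$, because $3N>2\alpha$.
- For $2\le r<R$, the field equals the background.

This proves property 4.

For $r\le2\ell$ we have $\rho^\ell\gtrsim\ell^{-2\alpha}$. So the ratio in property 5 equals $V^\ell/P(\rho^\ell)+o(1)$, uniformly as $\ell\to0$. For $r\ge2\ell$, formula (4.4) gives
$$
V+V^w-P(\rho+|w|^2)=V^*+V^w-P(\rho^*+|w|^2),
$$
and property 5 follows from (4.3). ∎

## 5. Realization of the field

**Proposition 5.1.** *There is a smooth map $z$ on $\mathcal X$ whose associated field is that of Proposition 4.1, and such that $(w,z)$ is compatible. Its number of components depends only on $N$.*

*Near $(0,0)$, the map $z$ agrees with a map $Z$ on $\mathbb R^{2+N}\setminus\{0\}$ such that, for some $\lambda>1$, one has $Z\circ T_\lambda=\lambda^{-\alpha}Z$ and $[Z]$ is an embedding of $\mathcal M_\lambda$.*

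*Proof.* *Step 1. The remaining currents.* Put $\vartheta_k=j_k$, define $\vartheta_t$ by (2.2), and set
$$
\vartheta_\varepsilon=-\frac1{2s}\,x\cdot\partial_\varepsilon j.
$$
For $\beta=t,\varepsilon$, consider the radial function
$$
f_\beta=\partial_\beta\big((p-1)V+\tfrac12\Delta\rho\big)-\partial_t\vartheta_\beta.
$$
It is supported in $|x|\le1$, and in $|x|\le C|b|^{1/2}$ when $b$ is small.

We claim that $\int f_\beta\,dx=0$ for $b\neq0$. By (2.2), $f_t=\partial_t(g_{kk}-2V)$, so (2.8) gives $\int f_t=\frac12\partial_t\mathcal E=0$. The momentum equation gives the virial identity $\int x\cdot\partial_tj=\int\operatorname{tr}(S+S^w)$. Therefore
$$
\int f_\varepsilon=\partial_\varepsilon\int\Big((p-1)V+\frac1{2s}\operatorname{tr}S\Big)=\frac1{2s}\partial_\varepsilon\mathcal E=0.
$$

For $b\ne0$ and $\beta=t,\varepsilon$, define
$$
g_{k\beta}(b,x)=\frac{x_k}2\int_0^1f_\beta(b,\tau x)\,\tau^{N-1}d\tau.
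$$
Then $2\partial_kg_{k\beta}=f_\beta$, which is (2.4). By the claim, $g_{k\beta}$ vanishes outside every centered ball containing the support of $f_\beta(b,\cdot)$. In particular, it extends smoothly by zero to $b=0$, $x\ne0$.

*Step 2. Reduction to a unit vector.* On $|x|<R$, let $\Theta$ be the radial function with $\nabla\Theta=j/\rho$ that vanishes for $|x|\ge1$. Define
$$
A=\frac\vartheta\rho-d\Theta,\qquad
B_{k\beta}=\frac{g_{k\beta}-\partial_k\sqrt\rho\,\partial_\beta\sqrt\rho}\rho-\frac{\vartheta_k\vartheta_\beta}{\rho^2}.
$$
Complete $B$ to a symmetric tensor by taking its $(t,\varepsilon)$ block to be zero. Then $A$ vanishes in the $x$-directions, and $(B_{kl})=H/\rho>0$.

By (4.2), we have $A=0$ and $B=\sum dx_k^2$ for $R-\frac12\le|x|<R$. We use these formulas to extend $A$ and $B$ to $|x|\ge R$. Near $(0,0)$, the function $\Theta$ and the tensors $A,B$ are invariant under $T_\lambda$, by Definition 2.4 and the formulas above.

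If $\mathbf n$ satisfies (2.6) for $|x|\le R$, direct differentiation shows that
$$
z=\sqrt\rho\,e^{i\Theta}\mathbf n
$$
has the prescribed $\rho$, $\vartheta_\beta$ and $g_{k\beta}$. By (2.2) and (2.1), it then has the prescribed $V$ and $S$. Since $\sqrt\rho=\chi$ near $|x|=R$, it extends smoothly by zero. By Lemma 2.1, the pair $(w,z)$ is compatible.

*Step 3. Construction of $\mathbf n$.* Choose a smooth function $\tau$ on $\mathcal X$ equal to $\frac14\log(|b|^2+|x|^4)$ near $(0,0)$. By compactness and self-similarity, the tensor
$$
B'=B-\nu^2d\tau^2
$$
is positive definite in the $x$-directions on $|x|\le R+1$, provided $\nu>0$ is small. After replacing $\lambda$ by a large power of itself, we may take $\nu=2\pi/\log\lambda$.

Let $\gamma=(\gamma_0,\gamma_1)$ be a smooth unit-speed curve in the unit sphere of $\mathbb R^2\times\mathbb R^2$. We require that $\gamma(y)=(\cos y,\sin y,0,0)$ for $y\le y_0$, and that $\gamma_0(y)=0$ for $y\ge y_1$. After translating the parameter by a multiple of $2\pi$, the set $\{\nu\tau\le y_1,\ |x|\le R\}$ lies inside the neighborhood where the data are self-similar.

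We apply Lemma 2.3 twice, with data $(A,B')$.

- On $\mathcal M_\lambda$, use the self-similar data. This gives a $T_\lambda$-invariant map $\mathbf n^0$.
- Regard the compact set $\{\nu\tau\ge y_0,\ |x|\le R\}$ as a subset of $\mathbb T^2\times(\mathbb R/L\mathbb Z)^N$ with $L$ large. Extend the data from a neighborhood of this set by interpolating with $(0,\sum dx_k^2)$. This gives a map $\mathbf n^1$.

Now put
$$
\mathbf n=\big(\gamma_0(\nu\tau)\otimes\mathbf n^0,\ \gamma_1(\nu\tau)\otimes\mathbf n^1\big).
$$
The curve $\gamma$ is real with $|\gamma|=|\gamma'|=1$, and $|\mathbf n^0|=|\mathbf n^1|=1$. Hence $|\mathbf n|=1$, $\langle i\mathbf n,d\mathbf n\rangle=A$, and
$$
\langle\partial_k\mathbf n,\partial_\beta\mathbf n\rangle=B'_{k\beta}+\nu^2\partial_k\tau\,\partial_\beta\tau=B_{k\beta}.
$$

Near $(0,0)$ we have $\mathbf n=((\cos\nu\tau,\sin\nu\tau)\otimes\mathbf n^0,0)$. This map is $T_\lambda$-invariant by the choice of $\nu$. Its projective class determines $[\mathbf n^0]$ smoothly, so it embeds $\mathcal M_\lambda$. This proves the assertion about $Z$. ∎

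## 6. Closure of the main theorems

*Proof of Theorem 1.1.* Let $\eta>0$ be small. Take $w$ and $z$ from Propositions 4.1 and 5.1, and set $\tilde U=(0,w,z)$. Denote by $\tilde G$ and $\tilde V=V+V^w$ the quantities associated with $\tilde U$.

The map $\tilde U$ is compatible, and $[\tilde U]$ is an injective immersion of $\mathcal X$ because $[w]$ is one. Its limit points at the two ends of $\mathcal X$ form the compact set
$$
\mathcal L=\{[0:1:0:\dots:0]\}\ \cup\ \{[(0,0,Z(q))]:q\in\mathbb R^{2+N}\setminus\{0\}\}.
$$
This set is disjoint from the range of $[\tilde U]$, since $w_1$ never vanishes. Hence $[\tilde U]$ is a proper embedding into $\mathbb{CP}^{m-1}\setminus\mathcal L$.

We claim that every point of $\mathbb{CP}^{m-1}$ has a neighborhood over which there is a potential $F^{\rm loc}$ such that
$$
|F^{\rm loc}/F_0-1|\le3\eta,\qquad F^{\rm loc}(\tilde U)=\tilde V,\qquad\nabla F^{\rm loc}(\tilde U)=\tilde G.\tag{6.1}
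$$
The last two identities are required at every point of $\mathcal X$ that is mapped into the neighborhood. There are four cases.

1. *A point of the range.* Apply Lemma 2.2. Since $[\tilde U]$ is an embedding, a small neighborhood meets the range only in the piece covered by that lemma. The first condition in (6.1) follows from property 5 of Proposition 4.1 and continuity.

2. *The point $[0:1:0:\dots:0]$.* Take $F^{\rm loc}=|w_0|^{p+1}/(p+1)$. Only points with $|x|>R$ are mapped near this point, so property 2 of Proposition 4.1 gives (6.1).

3. *A point $[(0,0,Z(q))]$.* Only points close to $(0,0)$ are mapped near it. At those points $w$ is a free solution, so it contributes nothing to $\tilde G$ or $\tilde V$. In particular, $Z$ is compatible. Apply Lemma 2.2 to $Z$ at $q$, and let $F^{\rm loc}$ be the resulting function of the $z$-variables alone.

   Under $T_\lambda$, the map $Z$ and its associated $G$ and $V$ are multiplied by $\lambda^{-\alpha}$, $\lambda^{-\alpha p}$ and $\lambda^{-\alpha(p+1)}$. So the identities in (6.1) hold near every dilate of $q$ by a power of $T_\lambda$. Since $[Z]$ embeds $\mathcal M_\lambda$, this accounts for all the relevant points. The first condition follows from property 5 by letting the dilates of $q$ tend to $(0,0)$.

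4. *A point outside the closure of the range.* Take $F^{\rm loc}=(1+3\eta)F_0$ on a neighborhood disjoint from that closure. The first coordinate axis is such a point.

Combine these local potentials by a partition of unity on $\mathbb{CP}^{m-1}$, using only case 4 near the first axis. At each point of the range, all the local potentials involved have the same value and the same gradient. The terms containing derivatives of the partition therefore cancel. We obtain a potential $\tilde F$ on $\mathbb C^m$ satisfying (6.1) everywhere.

Set
$$
F=(1+3\eta)^{-1}\tilde F,\qquad U=(1+3\eta)^{1/(p-1)}\tilde U.
$$
Then $i\partial_tU+\Delta U+\nabla F(U)=0$ on $\mathcal X$. Also $(1-6\eta)F_0\le F\le F_0$, with $F=F_0$ near the first axis. After renaming $\eta$, this gives the first two assertions.

The explicit tails show that $b\mapsto U(b)$ is smooth with values in $\mathcal S$. Near $(0,0)$, self-similarity and the positivity of $\rho$ and $H$ give
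$$
|U|^2\approx(|b|+|x|^2)^{-\alpha},\qquad|\nabla U|^2\approx(|b|+|x|^2)^{-\alpha-1}.
$$
The first relation, together with the tails, gives the pointwise bound. Since $N/2-\alpha-1=s-1<0$, integrating the second gives $\|\nabla U(b)\|_{L^2}^2\approx\operatorname{dist}(b,0)^{s-1}$.

Finally, $M(U(b))$ and $E(U(b))$ are continuous in $b$ and are conserved along any dense orbit that avoids $0$. Hence they are constant. ∎

*Proof of Theorem 1.2.* The line $\mathbb R\omega\subset\mathbb T^2$ is meagre and has measure zero, and each of its half-lines is dense. If $b\notin\mathbb R\omega$, then $b+t\omega$ never vanishes, so $u_b$ is defined on $\mathbb R$. Its forward orbit accumulates at $0$, and the last assertion of Theorem 1.1 shows that $u_b$ grows up.

Given $\phi$ and $k\in\mathbb N$, let $\mathcal O_k$ be the set of $b$ for which there exists $t>k$ with
$$
b+t\omega\ne0,\qquad\|\nabla U(b+t\omega)\|_{L^2}>k\phi(t).
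$$
This set is open. It contains a punctured neighborhood of $-t\omega$ for every $t>k$, so it is dense. Therefore $\bigcap_k\mathcal O_k\setminus\mathbb R\omega$ is residual, and its elements satisfy the second assertion.

Finally, the points $b=-T\omega$ with $T>0$ are dense. For such $b$, the solution is $u_b(t)=U((t-T)\omega)$ for $t<T$, and it blows up at time $T$ at the stated rate. Choose $b_k\to b$ with $b_k\notin\mathbb R\omega$. Then $U(b_k)\to U(b)$ in $\mathcal S$, and the solutions $u_{b_k}$ are global and have the same mass and energy as $u_b$. ∎
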